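# A short proof of the comparison theorem for Hodge filtered complex cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haus and Quick proved that the geometric Hodge filtered cobordism groups of a complex manifold agree with the homotopy-theoretic groups of Hopkins and Quick. We give a short proof. Each of the two groups is obtained, by the same subquotient formula, from a differential refinement of $MU$ that depends only on the underlying smooth manifold. Any two such refinements are isomorphic, because their difference is homotopy invariant and is trivial on a universal example.

## 1. Introduction

Hopkins and Quick [HoQ] defined Hodge filtered cobordism groups $MU_{\mathcal D}^n(p)(X)$ by a homotopy pullback. Haus and Quick [HaQ] defined groups $MU^n(p)(X)$ by geometric cycles and relations. Both definitions are recalled in §2.

**Theorem** ([HaQ, Theorem 1.2]). *For every complex manifold $X$ and all integers $n,p$ there is an isomorphism of groups*
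$$MU_{\mathcal D}^n(p)(X)\cong MU^n(p)(X).$$
*It commutes with pullback along holomorphic maps and with the structure maps $a$, $I$, $R$ of the two Hodge filtered theories.*

**Previous work.** The only earlier proof I know is that of [HaQ, §§3–5]. It builds a third model from compatible Mathai–Quillen forms on the universal Thom spaces and compares this model with $MU_{\mathcal D}(p)$ by a zigzag of presheaves of spectra. It then maps the third model to $MU^n(p)$ by a Pontryagin–Thom construction with connections and universal correction currents.

For smooth manifolds, Bunke and Schick [BS] proved that differential refinements of $MU$ with integration over the circle are unique. Haus and Quick explain in [HaQ, Remark 1.3 and the end of §2] that they could not adapt this method, because continuous maps need not be homotopic to holomorphic ones.

**What is new.** We give a simpler proof of the full theorem. It has two ingredients.

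1. Both sides have the form $R^{-1}(F^n)/a(F^{n-1})$ for a differential refinement of $MU$ defined on all smooth manifolds. The comparison can therefore be made before the complex structure is used, and no holomorphic approximation is needed.
2. The required uniqueness statement has a short direct proof (§3). We split the Baer difference of the two refinements by a Yoneda argument. This replaces the tower of embedded manifolds, the compatible sequences of forms and classes, and the Mittag-Leffler argument of [BS].

No Thom forms or correction currents occur, and only the classical Pontryagin–Thom theorem is used. We take only definitions from [HaQ], and we use no result of [BS] or [BSSW].

**Borrowed ideas.** The axioms in §2.4, the approximation of classifying spaces by manifolds, and the use of the circle in odd degrees come from [BS]. The two refinements are complex-coefficient versions of those of Hopkins–Singer [HS], in the sheaf form of [BNV], and of Bunke–Schick–Schröder–Wiethaup [BSSW]. The construction of integration in §4 is standard; compare [BT, §3.3]. For ordinary cohomology, a related passage from differential characters to Karoubi's multiplicative cohomology appears in [FN, §2].

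## 2. Definitions and plan

### 2.1 Notation

Manifolds are smooth, second countable, finite dimensional and without boundary. They need not be compact. Fix $p$. Put $V_{2j}=MU_{2j}\otimes\mathbb C$ and
$$A^n(X)=\bigoplus_j \mathcal A^{n+2j}(X)\otimes V_{2j},$$
where $\mathcal A^*$ denotes complex-valued smooth forms. The complex $A(X)$ has cohomology $H^*(X;V)$. Let $\mathcal T(X)\supset A(X)$ be the corresponding complex of currents.

If $X$ is complex, let $F(X)\subset A(X)$ be the subcomplex whose $j$-th summand is spanned by the forms of type $(r,s)$ with $r\ge p+j$.

For a complex $C$, write $\mathbf HC$ for its Eilenberg–MacLane spectrum, so that $\pi_{-n}\mathbf HC=H^n(C)$. Since $V$ is rational, maps from a spectrum to a shift of $\mathbf HV$ are classified up to homotopy by their effect on homotopy groups. Let
$$\phi\colon MU\to \mathbf HV$$
be the map that is multiplication by $(2\pi i)^{p+j}$ on $\pi_{2j}$. Let $L^n(X)\subset A^n(X)$ be the group of closed forms whose class lies in $\phi(MU^n(X))$.

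### 2.2 The homotopical groups

On the site of complex manifolds with open covers, $MU_{\mathcal D}(p)$ is the homotopy pullback of presheaves of spectra
$$MU\longrightarrow \mathbf HA\longleftarrow \mathbf HF .$$
Here $MU$ is the constant presheaf, and the first map is $\phi$ followed by the inclusion of constant forms. One sets
$$MU^n_{\mathcal D}(p)(X)=[\Sigma^\infty X_+,\Sigma^nMU_{\mathcal D}(p)],$$
computed in the homotopy category in which stalkwise equivalences are inverted. Using holomorphic forms, as in [HoQ], gives the same groups by the Dolbeault lemma.

The structure maps $I$ and $R$ are the projections to $MU^n(X)$ and $H^n(F(X))$. The map $a$ is the connecting map from $H^{n-1}(A(X)/F(X))$.

### 2.3 The geometric groups

A *cycle* of degree $n$ over a manifold $X$ is a triple $z=(f,N,\nabla)$. Here $f\colon Z\to X$ is a proper complex-oriented smooth map of codimension $n$, the complex vector bundle $N$ represents its stable normal bundle, and $\nabla$ is a connection on $N$. Cycles are taken up to isomorphism and stabilisation by trivial bundles with the trivial connection. They pull back along transverse maps. Let $\mathcal Z^n(X)$ be the group completion of the monoid of cycles under disjoint union.

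A *bordism* over $X$ is a cycle $b$ over $\mathbb R\times X$ that is transverse to $\{0,1\}\times X$. Its ends $b_0,b_1$ are cycles over $X$, and $\partial b=b_1-b_0$.

The Pontryagin–Thom theorem [Q, §1] identifies $MU^n(X)$ with the set of cycles modulo the relation of being the two ends of a bordism. The identification respects sums and transverse pullbacks. Connections do not affect this statement, since they extend from the ends over any bordism.

Under the Thom isomorphism, $\phi\in H^0(MU;V)$ corresponds to a power series $K$ in the Chern classes, called $K^p$ in [HaQ]. Let $K(\nabla)$ be its Chern–Weil form. The image under $\phi$ of the cobordism class of $z$ is represented by the closed current
$$\phi(z)=f_*K(\nabla)\in\mathcal T^n(X).$$
For a bordism $b$, put
$$\psi(b)=\int_{[0,1]}\phi(b)\in\mathcal T^{n-1}(X).$$
This is the pushforward to $X$ of $K(\nabla)$ from the part of $b$ over $[0,1]\times X$, with the sign for which Stokes' formula reads $d\psi(b)=\phi(\partial b)$.

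Let $\hat G^n(X)$ be the group of pairs $(z,h)\in\mathcal Z^n(X)\times\mathcal T^{n-1}(X)$ for which $\phi(z)-dh$ is smooth, modulo the subgroup generated by all $(\partial b,\psi(b))$ and all $(0,d\beta)$. Put
$$R[z,h]=\phi(z)-dh,\qquad I[z,h]=[z]\in MU^n(X),\qquad a(\alpha)=[0,-\alpha]$$
for $\alpha\in A^{n-1}(X)$. We normalise the sign of $a$ so that $Ra=d$.

For complex $X$, Haus and Quick allow only the pairs with $\phi(z)-dh\in F^n(X)$, and they add the relations $(0,\alpha)$ for $\alpha\in F^{n-1}(X)$. Their definition therefore reads
$$MU^n(p)(X)=\{x\in\hat G^n(X): Rx\in F^n(X)\}\,/\,a(F^{n-1}(X)).\tag{1}$$
Pullback is given by $g^*[z,h]=[g^*z,g^*h]$ on representatives transverse to $g$. The appendix recalls the standard verification that this formula is well defined, for every smooth map $g$.

### 2.4 Refinements

Let $S^1=\mathbb R/\mathbb Z$. We write $\int$ for pushforward along $S^1\times X\to X$, which lowers degree by one.

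- On forms and currents it is fibre integration, and $d\int=-\int d$.
- On cycles it is composition with the projection. Since $TS^1$ is trivialised, $(N,\nabla)$ is unchanged. Hence $\phi\int=\int\phi$.
- On $MU^*$ it is the resulting Gysin map, which is induced by the stable Pontryagin–Thom map $S^1\to S^1_+$. It has a natural additive right inverse, the suspension $\sigma\colon MU^n(X)\to MU^{n+1}(S^1\times X)$, given by $z\mapsto\{0\}\times z$.

**Definition.** A *refinement* is a sequence of contravariant functors $\hat E^n$, from manifolds and smooth maps to abelian groups, with natural homomorphisms
$$a\colon A^{n-1}(X)\to\hat E^n(X),\qquad I\colon\hat E^n(X)\to MU^n(X),$$
$$R\colon\hat E^n(X)\to A^n(X),\qquad \textstyle\int\colon\hat E^{n+1}(S^1\times X)\to\hat E^n(X),$$
satisfying the following conditions.

- **(A1)** $Ra=d$, and $Rx$ is a closed form representing $\phi(Ix)$.
- **(A2)** The sequence $0\to L^{n-1}(X)\to A^{n-1}(X)\xrightarrow{a}\hat E^n(X)\xrightarrow{I}MU^n(X)\to0$ is exact.
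- **(A3)** $I\int=\int I$, $\;R\int=\int R$, and $\int a=-a\int$.

For a complex manifold $X$, put
$$\hat E^n_F(X)=R^{-1}(F^n(X))\,/\,a(F^{n-1}(X)).$$
This is a functor for holomorphic maps. It inherits maps $I$ to $MU^n(X)$, $R$ to $H^n(F(X))$, and $a$ from $H^{n-1}(A(X)/F(X))$.

**Proposition 1.** *For any two refinements there are natural isomorphisms $\hat E^n\cong\hat E'^n$ commuting with $a$, $I$ and $R$.*

**Proposition 2.** *There is a refinement $\hat P$ with $\hat P^n_F\cong MU^n_{\mathcal D}(p)$ as functors on complex manifolds, compatibly with $a$, $I$ and $R$.*

**Proposition 3.** *$\hat G$ is a refinement.*

**Proof of the Theorem.** The propositions give a natural isomorphism $\hat P^n\cong\hat G^n$. It commutes with $R$ and $a$, so it preserves $R^{-1}(F^n(X))$ and $a(F^{n-1}(X))$. Together with (1), this gives
$$MU^n_{\mathcal D}(p)(X)\cong\hat P^n_F(X)\cong\hat G^n_F(X)=MU^n(p)(X).$$
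Each step respects holomorphic pullbacks and the maps $a$, $I$, $R$. ∎

## 3. Proof of Proposition 1

**Step 1: the difference of two refinements.** Define
$$\Delta^n(X)=\frac{\{(x,x')\in\hat E^n(X)\times\hat E'^n(X): Ix=Ix',\ Rx=Rx'\}}{\{(a\alpha,a\alpha):\alpha\in A^{n-1}(X)\}}$$
and $q(x,x')=Ix$. There is a natural exact sequence
$$0\to H^{n-1}(X;V)/\phi(MU^{n-1}(X))\to\Delta^n(X)\xrightarrow{q}MU^n(X)\to0.\tag{2}$$
To see that $q$ is onto, lift a given class to $x$ and to $x'$. By (A1), $Rx-Rx'=d\alpha$ for some $\alpha$, and $(x,x'+a\alpha)$ is a preimage. By (A2) and (A1), every element of $\ker q$ is represented by $(a\beta,0)$ with $\beta$ closed. This pair represents zero exactly when $\beta\in L^{n-1}(X)$.

By (2) and the five lemma, the projection $\mathbb R\times X\to X$ induces an isomorphism on $\Delta^n$. Hence homotopic smooth maps induce the same map on $\Delta^n$.

It suffices to find a natural additive section $s$ of $q$. Indeed, the pairs $(x,x')$ whose class lies in the image of $s$ then form a natural subgroup $\Gamma\subset\hat E^n\times\hat E'^n$, which is an extension of $MU^n$ by $A^{n-1}/L^{n-1}$. By (A2) and the five lemma, both projections of $\Gamma$ are isomorphisms. Thus $\Gamma$ is the graph of a natural isomorphism, and by construction this isomorphism commutes with $a$, $I$ and $R$.

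**Step 2: universal examples.** Let $n$ be even. Call a manifold $M$ *even* if $H_k(M;\mathbb Q)=0$ for all odd $k$. For such $M$ we have $H^{n-1}(M;V)=0$, so $q$ is an isomorphism on $M$.

*Claim. For every $m$ there are an even manifold $B$ and a class $u\in MU^n(B)$ such that the map $[X,B]\to MU^n(X)$, $g\mapsto g^*u$, is bijective whenever $\dim X<m$.*

We may take $m$ even and positive. Let $Y$ be the infinite loop space representing $MU^n$. By the Milnor–Novikov computation of $MU_*$, the groups $\pi_kY=MU_{k-n}$ are finitely generated and vanish for odd $k$. So $Y$ has countably many components, each equivalent to a simply connected CW complex $Y_0$ with finite skeleta [Hat, §4.C].

The rational cohomology of the H-space $Y_0$ is the free graded-commutative algebra on the dual of $\pi_*Y_0\otimes\mathbb Q$ (Cartan–Serre; see [MM, Appendix]). It therefore vanishes in odd degrees. The same holds for the $m$-skeleton of $Y_0$: its cohomology agrees with that of $Y_0$ below the even degree $m$, and is zero above $m$.

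This skeleton is a finite complex, so it is homotopy equivalent to an open subset $U$ of a Euclidean space. Take $B=\pi_0Y\times U$, and let $u$ be the class of the evident map $B\to Y$. Cellular approximation proves the claim.

**Step 3: the section in even degrees.** By the claim, each $x\in MU^n(X)$ can be written as $x=g^*v$, with $g\colon X\to M$ smooth, $M$ even, and $v\in MU^n(M)$. Put
$$s(x)=g^*(q^{-1}v).$$

Suppose that also $x=g'^*v'$, with $g'\colon X\to M'$ and $M'$ even. Choose $(B,u)$ with $m$ larger than the dimensions of $X$, $M$ and $M'$. Write $v=k^*u$ and $v'=k'^*u$ with $k,k'$ smooth. The maps $kg$ and $k'g'$ both classify $x$, so they are homotopic. Therefore
$$g^*q^{-1}v=(kg)^*q^{-1}u=(k'g')^*q^{-1}u=g'^*q^{-1}v' .$$
So $s$ is well defined, and its formula shows that it is a natural section of $q$.

Any two classes $g^*v$ and $g'^*v'$ on $X$ are pulled back along the single map $(g,g')\colon X\to M\times M'$. The product is even by the Künneth formula, and $q^{-1}$ is additive on it. Hence $s$ is additive.

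**Step 4: the section in odd degrees.** Let $n$ be odd. By (A3), integration induces a natural homomorphism $\int\colon\Delta^{n+1}(S^1\times X)\to\Delta^n(X)$ commuting with $q$. If $s$ is the section in degree $n+1$, then $\int\circ\, s\circ\sigma$ is a natural additive section in degree $n$. ∎

## 4. Proof of Proposition 2

Call a presheaf of spectra, on smooth or on complex manifolds, a *sheaf* if it satisfies descent for hypercovers. We use three standard facts.

- Sheaves are closed under homotopy limits. Maps into a sheaf $S$ in the stalkwise homotopy category can be computed in the objectwise homotopy category [DHI]. In particular, $[\Sigma^\infty X_+,\Sigma^nS]=\pi_{-n}S(X)$.
- For a spectrum $E$, the function spectra $E^X=\operatorname{Map}(\Sigma^\infty X_+,E)$ form a sheaf, and the map from the constant presheaf $E$ to this sheaf is a stalkwise equivalence ([DI, Theorem 1.3]; see also [BNV, §2]).
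- $\mathbf HA$ and $\mathbf HF$ are sheaves. Indeed, $A$ and $F$ are products of bounded below complexes of fine sheaves, so their sections compute their hypercohomology.

The first two facts give, for every sheaf $S$,
$$[E^{(-)},S]=[E,S(\mathrm{pt})].\tag{3}$$
Thus $\phi$ extends to a map of sheaves $c\colon MU^{(-)}\to\mathbf HA$ on smooth manifolds. It is the composite of $\phi\colon MU^X\to(\mathbf HV)^X$ with the de Rham equivalence $(\mathbf HV)^X\simeq\mathbf HA(X)$.

For any subcomplex $C\subset A(X)$, put
$$P(C)=MU^X\times^h_{\mathbf HA(X)}\mathbf HC,\qquad P^n(C)=\pi_{-n}P(C).$$
We omit $X$ from the notation for subcomplexes. Clearly $P^n(A)=MU^n(X)$. On complex manifolds, $P(F)$ is a sheaf stalkwise equivalent to $MU_{\mathcal D}(p)$. Hence
$$P^n(F)=MU^n_{\mathcal D}(p)(X).$$

For $C\subset C'$ there is a fibre sequence $P(C)\to P(C')\to\mathbf H(C'/C)$. It gives a long exact sequence
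$$\cdots\to H^{n-1}(C'/C)\xrightarrow{\delta}P^n(C)\to P^n(C')\to H^n(C'/C)\to\cdots,\tag{4}$$
natural in $X$ and in the pair. The projections $P^n(C)\to H^n(C)$ map (4) to the cohomology sequence of the pair, whose connecting map is $[\alpha]\mapsto[d\alpha]$.

**The refinement.** Let $C^{\ge n}$ denote the part of $C$ in degrees at least $n$. Put
$$\hat P^n(X)=P^n(A^{\ge n}).$$
Let $I$ be the projection to $MU^n(X)$. Let $R$ be the projection to $H^n(A^{\ge n})$, which is the group of closed elements of $A^n(X)$. For the pair $A^{\ge n}\subset A$, sequence (4) reads
$$MU^{n-1}(X)\xrightarrow{\phi}A^{n-1}/dA^{n-2}\xrightarrow{\delta}\hat P^n(X)\xrightarrow{I}MU^n(X)\to0 .$$
With $a=\delta$, this gives (A1) and (A2).

**Integration.** Consider the following square of sheaves in the variable $X$:
$$\begin{array}{ccc}
MU^{S^1\times X}&\xrightarrow{\ c\ }&\mathbf HA(S^1\times X)\\
{\scriptstyle\int}\big\downarrow&&\big\downarrow{\scriptstyle\int}\\
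\Sigma^{-1}MU^X&\xrightarrow{\ c\ }&\Sigma^{-1}\mathbf HA(X).
\end{array}$$
Its upper left corner is $(MU^{S^1})^X$. By (3), the square commutes up to homotopy if it does so at $X=\mathrm{pt}$. There the target is $\Sigma^{-1}\mathbf HV$, so it suffices to check on homotopy groups. This is the identity $\phi\int=\int\phi$ of §2.4.

Fix such a homotopy. Integration of forms carries $A^{\ge n+1}(S^1\times X)$ into $A^{\ge n}(X)$. We obtain a map of homotopy pullbacks, and hence a natural homomorphism $\int\colon\hat P^{n+1}(S^1\times X)\to\hat P^n(X)$. It commutes with the projections $I$ and $R$. It anticommutes with $a$, because shifting a fibre sequence changes the sign of its connecting map. This proves (A3).

**The subquotient.** Let $X$ be complex. We apply (4) twice.

The quotient $A^{\ge n}/F^{\ge n}$ vanishes in degrees below $n$. So its $H^{n-1}$ is zero, and its $H^n$ is a subgroup of $A^n/F^n$. Thus (4) identifies $P^n(F^{\ge n})$ with the subgroup $R^{-1}(F^n)$ of $\hat P^n(X)$.

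The quotient $F/F^{\ge n}$ vanishes in degrees at least $n$. So (4) gives an exact sequence
$$F^{n-1}/dF^{n-2}\xrightarrow{\delta}P^n(F^{\ge n})\to P^n(F)\to0 .$$
By naturality for the inclusion of pairs $(F^{\ge n},F)\subset(A^{\ge n},A)$, this $\delta$ is the restriction of $a$. Therefore
$$MU^n_{\mathcal D}(p)(X)=P^n(F)\cong R^{-1}(F^n)/a(F^{n-1})=\hat P^n_F(X).$$
This isomorphism is induced by inclusions of subcomplexes. It is therefore natural for holomorphic maps, and it commutes with the projections $I$, $R$ and the connecting maps $a$. ∎

## 5. Proof of Proposition 3

Axiom (A1) holds by definition. Functoriality, and naturality of the structure maps, are checked in the appendix.

**Axiom (A2).** De Rham's theorem [dR, Theorem 14] says that $A(X)\subset\mathcal T(X)$ is a quasi-isomorphism. Equivalently, every current with smooth differential is the sum of a smooth form and an exact current. Applied to $\phi(z)$, this shows that $I$ is onto.

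Clearly $Ia=0$. Conversely, if $I[z,h]=0$, then $z=\partial b$ for a bordism $b$. Hence $[z,h]=[0,h-\psi(b)]$. The differential of $h-\psi(b)$ is smooth, so this class lies in the image of $a$.

It remains to compute $\ker a$. The pairs $(\partial b,\psi(b))$ already form a group: sums come from disjoint unions, and negatives from the reflection $t\mapsto1-t$. So $a(\alpha)=0$ exactly when, modulo exact currents, $\alpha=\psi(b)$ for some $b$ with $\partial b=0$. To conclude that $\ker a=L^{n-1}(X)$, it suffices to show that these currents $\psi(b)$ are exactly the currents $\phi(w)$ of cycles $w$ of degree $n-1$.

Given $w$, the suitably oriented bordism $b=\{\tfrac12\}\times w$ has empty ends and satisfies $\psi(b)=\phi(w)$.

Conversely, let $\partial b=0$ in $\mathcal Z^n(X)$. After adding a cylinder, which has $\psi=0$, we may assume that the two ends of $b$ are isomorphic. Choose a smooth function $\lambda\colon\mathbb R\to[0,1]$ that is $0$ for $t\le\frac13$, is $1$ for $t\ge\frac23$, and has positive derivative in between. Its only critical values are $0$ and $1$, so we can pull $b$ back along $\lambda\times\mathrm{id}_X$. This leaves $\psi(b)$ unchanged and makes $b$, with its connection, a cylinder near both ends. Gluing the ends gives a cycle $y$ over $S^1\times X$, and
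$$\psi(b)=\textstyle\int\phi(y)=\phi(\int y).$$
This proves (A2).

**Axiom (A3).** Put $\int[z,h]=[\int z,-\int h]$. A bordism $b$ over $S^1\times X$ projects to a bordism $\int b$ over $X$, with
$$\textstyle\partial\int b=\int\partial b,\qquad \psi(\int b)=-\int\psi(b).$$
The sign comes from exchanging two one-dimensional integrations. So $\int$ preserves the relations. The three identities in (A3) follow from the definitions, $\phi\int=\int\phi$ and $d\int=-\int d$. ∎

## Appendix. Pullback of geometric classes

Pullbacks are needed already to state the theorem. Their construction is due to [BSSW, §4.2] and is the one used in [HaQ]. We include it for completeness. We may use (A2) for $\hat G$, since its proof did not involve pullbacks of classes.

Let $g\colon Y\to X$ be smooth. A current $T$ on $X$ is *transverse* to $g$ if its wave front set $WF(T)$ contains no covector $\xi\in T^*_{g(y)}X$ with $\xi\circ dg_y=0$. A pair $(z_1-z_0,h)$ is transverse to $g$ if the cycles $z_0,z_1$ and the current $h$ are. We use three standard facts about currents.

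**(W1)** Pullback of forms extends by continuity to transverse currents, and $WF(g^*T)\subset g^*WF(T)$. The extension is functorial and commutes with $d$. If a current on $S\times X$ has support proper over $X$ and is transverse to $\mathrm{id}_S\times g$, then its integral over the oriented manifold $S$ is transverse to $g$, and pullback commutes with this integral. See [Hö, §8.2, in particular Theorems 8.2.4 and 8.2.12].

**(W2)** If $z$ is transverse to $g$, then so is $\phi(z)$, and $g^*\phi(z)=\phi(g^*z)$. If the map from a bordism $b$ to $X$ and both ends of $b$ are transverse to $g$, then so is $\psi(b)$, and $g^*\psi(b)=\psi(g^*b)$.

To see this, embed the source manifold in $\mathbb R^k\times X$ over $X$. The currents are then locally finite sums of integrals over $\mathbb R^k$ of expressions
$$\omega\wedge\delta(x_1,\dots,x_r)\,dx_1\cdots dx_r,$$
with $\omega$ smooth and the $x_i$ among the local coordinates. Near an end of $b$ there is also a Heaviside factor in a further coordinate $x_0$. Transversality says that these $x_i$ remain part of a coordinate system after pullback. So the expressions keep their form, and (W1) applies.

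**(W3)** Any current $h$ can be changed by an exact current so that $WF(h)\subset WF(dh)$.

Indeed, let $Q$ be a properly supported parametrix of the Laplacian of a Riemannian metric [Hö, Theorem 18.1.24]. It commutes with $d$ modulo smoothing operators, so $h-dd^*Qh$ differs from $d^*Q\,dh$ by a smooth form. The claim follows because pseudodifferential operators do not enlarge wave front sets.

**Lemma.** *The formula $g^*[z,h]=[g^*z,g^*h]$, for transverse representatives, makes $\hat G^n$ a functor on manifolds and smooth maps. The maps $a$, $I$, $R$ and $\int$ are natural.*

*Proof.* Every class has a representative transverse to any finite list of maps. By Thom's transversality theorem, a small proper homotopy makes $z$ transverse, and such a homotopy is a bordism. Since $WF(dh)=WF(\phi(z))$, facts (W2) and (W3) then let us make $h$ transverse. For a transverse pair,
$$\phi(g^*z)-dg^*h=g^*(\phi(z)-dh)$$
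is smooth, so the formula makes sense.

To prove independence of the representative, let $(z,h)$ be transverse with $[z,h]=0$. Then $z=\partial b$ for a bordism $b$ with transverse ends. By relative transversality we may assume that $b$ satisfies the hypothesis of (W2). As in §5, write
$$h-\psi(b)=\alpha+d\beta$$
with $\alpha$ smooth. Then $\alpha\in L^{n-1}(X)$ by (A2). Since $d\beta$ is transverse, we may assume by (W3) that $\beta$ is transverse. Now
$$(g^*z,g^*h)=(\partial g^*b,\psi(g^*b))+(0,\,g^*\alpha+dg^*\beta).$$
This represents zero by (A2), because $g^*\alpha\in L^{n-1}(Y)$.

Functoriality follows by choosing a representative transverse to both $g$ and $g\circ g'$. Naturality of $a$, $I$ and $R$ is immediate from the formulas. For $\int$, choose a representative transverse to $\mathrm{id}_{S^1}\times g$ and apply (W1). ∎
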